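\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Bilinear forms and equivariant $K$-theory]{Bilinear forms and the equivariant $K$-theory \\ of elementary abelian $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balderrama's description of the $RO(A)$-graded coefficients of $KU_A$ and $KO_A$, with their Mackey structure and operations, for $A$ an elementary abelian $2$-group. The main tools are the Gram--Schmidt process over $\F_2$ and Wood's exact sequence. We also supply sign conventions under which the description holds.
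\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite elementary abelian $2$-group. Balderrama \cite{Bal} has determined the rings $\pi_\star KU_A$ and $\pi_\star KO_A$, along with their restrictions, transfers, power operations, and Adams operations. Our aim is to reach his two theorems by a more direct route.

The groups $\pi_\star KU_A$ were known earlier. Karoubi \cite{Kar} treated all finite groups (see also \cite{EP}), and Hu--Kriz \cite{HK} treated $A$ by an algorithm on hypergraphs. The proof in \cite{Bal}, the only one we know of the full theorems, builds on that algorithm. It adds separate rewriting arguments for the uniqueness of generators, the completeness of the relations, and the transfers. It takes the Adams operations from the $K$-theory of stunted projective spaces, and passes to $KO_A$ through the homotopy fixed point spectral sequence.

We use none of these. In their place are four observations.
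\begin{enumerate}
\item Modulo Bott periodicity and suspension, a virtual representation is a symmetric bilinear form on $A$, and a basic monomial is an orthogonal decomposition of that form. One Gram--Schmidt step then gives both the basis and the completeness of the relations.
\item Each nonzero $\pi_\xi KU_A$ is a group ring with only trivial units. So generators are unique up to sign, and every multiplicative map preserves Bott classes.
\item Every subgroup of $A$ is a retract, so every transfer is a multiple of a transfer of $1$. In codimension one there are six of these, for $KU$ and $KO$ alike.
\item The real generators can be written down, using a transfer and the multiplications of $\mathbb R$ and $\mathbb H$. Wood's sequence then gives $\pi_\star KO_A$ with no differentials to compute.
\end{enumerate}
The statements and notation are those of \cite{Bal}. We retain from \cite{HK,Bal} the computations in ranks one and two, the use of K\"unneth isomorphisms, and the reduction to short words in Lemma \ref{lem:bott}. From \cite{Bal} we also take the exactness arguments that identify some transfers and four hidden products, and the identification of $\Sq(\alpha)$. The normal form for bilinear forms is classical \cite{Alb}, and recovering $KO$ from $KU$ through Wood's sequence is in the spirit of Bousfield \cite{Bou}.

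One point of interpretation is needed. An $RO(A)$-graded formula depends on identifications of spheres \cite{Dug,Sch}, which \cite{Bal} leaves implicit. We prove every formula up to the resulting sign for all choices, and exactly for a suitable choice. The one exception is the multiplicativity of the squaring operation, which cannot hold exactly together with the other formulas (Remark \ref{rmk:sq}).

The theorems are stated in Subsections \ref{ssec:ku} and \ref{ssec:ko}.

\subsection{Conventions}

We fix notation and list the general facts that we use.

(1) Elements of $A^\vee=\operatorname{Hom}(A,C_2)$ are called functionals and are written multiplicatively. Unless we say otherwise, $\lambda,\mu,\kappa$ are linearly independent, and $H$ and $E$ are subgroups of $A^\vee$ of ranks $2$ and $3$. For $F\subset A^\vee$ put $\Sigma F=\sum_{\lambda\in F}\lambda\in RO(A)$. The nontrivial functional of $C_2$ is $\sigma$, and we drop it from subscripts when the group is $C_2$. The letter $K$ means $KU$ or $KO$. We have $\pi_\ast K_A=K_\ast\otimes R(A)$, where $R(A)$ is the group ring of $A^\vee$, with basis $\{\sigma_\lambda\}$. Put $d_\lambda=1-\sigma_\lambda$ and $h_\lambda=1+\sigma_\lambda$.

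(2) Let $\rho_\lambda\in\pi_{-\lambda}K_A$ be the class of $S^0\to S^\lambda$. For $j\colon L=\Ker\lambda\subset A$ there is a long exact sequence
\begin{equation}\label{eq:les}
\pi_{j^\ast\xi}K_L\xrightarrow{j_!}\pi_\xi K_A\xrightarrow{\rho_\lambda}\pi_{\xi-\lambda}K_A\xrightarrow{j^\ast}\pi_{j^\ast\xi-1}K_L\xrightarrow{j_!}\pi_{\xi-1}K_A.
\end{equation}
Transfers commute with inflation, and satisfy Frobenius reciprocity and the double coset formula.

(3) By \cite{AtB}, a complex representation $V$ has an invertible Bott class $b_V\in\pi_VKU_A$, whose restriction to the origin is $\sum(-1)^i\Lambda^iV$. A Spin representation of dimension $8$ has an invertible Bott class in $\pi_VKO_A$. The representations $8$, $4+4\lambda$, $2\Sigma H$, and $\Sigma E$ are Spin, because $w_1$ and $w_2$ are detected on cyclic subgroups, where each becomes $8$ or $4+4\sigma$.

(4) If $\pi_{\xi+\ast}KU_A$ is free over $KU_\ast$, then
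\[
\pi_{\xi+\ast}KU_A\otimes_{KU_\ast}\pi_{\zeta+\ast}KU_{A'}\cong\pi_{\xi+\zeta+\ast}KU_{A\times A'}.
\]
Indeed, the underlying map of $KU$-modules is an equivalence for orbits, as $R(L)\otimes R(L')=R(L\times L')$, and hence for all finite spectra.

(5) Let $\alpha\in\pi_1KO$ be the Hopf class, $\theta$ complexification, and $r$ realification. Wood's theorem $KO_A/\alpha\simeq KU_A$ \cite[Theorem 9.8]{MNN} gives the exact sequence
\begin{equation}\label{eq:wood}
\pi_{\xi-1}KO_A\xrightarrow{\alpha}\pi_\xi KO_A\xrightarrow{\theta}\pi_\xi KU_A\xrightarrow{r\beta^{-1}}\pi_{\xi-2}KO_A\xrightarrow{\alpha}\pi_{\xi-1}KO_A,
\end{equation}
where $\beta\in\pi_2KU$ is the Bott class. The map $r$ is $\pi_\star KO_A$-linear, and $\theta r=1+\psi^{-1}$. As in \cite{Bal}, we take as given the external square $\Sq$ \cite{AtP} and, for odd $\ell$, the Adams operation $\psi^\ell$ as a ring automorphism of $\pi_\star K_A[\frac1\ell]$ \cite{HiK}. Both commute with restrictions and with $\theta$.

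(6) If $G$ is an elementary abelian $2$-group, the units of $\Z[G]$ are the elements $\pm g$ \cite{Hig}. Indeed, a unit takes the values $\pm1$ on characters, so by Parseval's identity the squares of its coefficients sum to $1$. We call the units $\pm\sigma_\lambda$ of $R(A)$ \emph{signs}, and write $x\doteq y$ if $x$ is a sign times $y$.

Each product, restriction, transfer, or square in given degrees involves an identification of spheres, such as $S^\xi\wedge S^\zeta\simeq S^{\xi+\zeta}$. Changing it multiplies the map by a sign. Every sign occurs, since the reflection of $S^\lambda$ acts by $1-h_\lambda=-\sigma_\lambda$. The theorems below make two assertions. For every choice of identifications, their identities hold up to sign; this is proved in Sections \ref{sec:ku} and \ref{sec:ko}. For a suitable choice they hold exactly, apart from the one written with $\doteq$; this is proved in Section \ref{sec:signs}.

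\section{Complex $K$-theory}\label{sec:ku}

\subsection{Summary}\label{ssec:ku}

\begin{theorem}[{\cite[Theorem 2.1.1]{Bal}}]\label{thm:ku}
The ring $\pi_\star KU_A$ has the structure set out in the rest of this subsection.
\end{theorem}

\subsubsection*{Generators}
Put $\tau_\lambda^2=\beta b_{2\lambda}^{-1}\in\pi_{2-2\lambda}$ and $\tau_E=\beta^4b_{\Sigma E}^{-1}\in\pi_{8-\Sigma E}$, so that $\rho_\lambda^2\tau_\lambda^{-2}\beta=d_\lambda$. A \emph{Bott class} is a product of classes $\beta^{\pm1}$, $\tau_\lambda^{\pm2}$, $\tau_E$. Abbreviate $\tau_{\gen{\lambda,\mu}}=\tau_\lambda^2\tau_\mu^2\tau_{\lambda\mu}^2$. For the group $H^\vee$ there is a unique class $k_H$ of degree $4-\Sigma H$ such that $2k_H$ is the transfer of $1$ from the trivial group. We inflate it to $A$.

\subsubsection*{Basis}
A monomial $x=t\,\rho_{\lambda_1}\cdots\rho_{\lambda_n}k_{H_1}\cdots k_{H_m}$, with $t$ a Bott class, is \emph{basic} if the sum
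\[
W_x=\gen{\lambda_1}+\cdots+\gen{\lambda_n}+H_1+\cdots+H_m\subset A^\vee
\]
is direct. Put $R_x=R(A)/(h_{\lambda_1},\dots,h_{\lambda_n},\ d_\nu:\nu\in H_1+\cdots+H_m)$; this is the group ring of any complement of $W_x$. Exactly one of $\pi_\xi KU_A$ and $\pi_{\xi+1}KU_A$ is nonzero. It contains a basic monomial $x$, which may be taken to have $n\le2$, and it equals $R_x\{x\}$.

\subsubsection*{Relations}
The ring $\pi_\star KU_A$ is the quotient of $\Z[\beta^{\pm1},\tau_\lambda^{\pm2},\tau_E,\rho_\lambda,k_H]$ by the following relations.
\begin{enumerate}[label=R.\arabic*]
\item Basic monomials of equal degree are equal.
\item $\rho_\lambda h_\lambda=0$.
\item $\sigma_{\lambda\mu}=\sigma_\lambda\sigma_\mu$.
\item $\rho_\lambda\rho_\mu\rho_{\lambda\mu}=0$.
\item $\rho_\lambda k_H=0$ for $\lambda\in H$.
\item $k_{\gen{\lambda,\mu}}k_{\gen{\lambda,\kappa}}=h_\mu\, t\,k_{\gen{\lambda,\mu\kappa}}$, where $t=\tau_{\gen{\lambda,\mu,\kappa}}\tau_{\mu\kappa}^{-2}\tau_{\lambda\mu\kappa}^{-2}$. Given R.1, the right side equals $2t\,k_{\gen{\lambda,\mu\kappa}}-\rho_\mu\rho_\kappa\rho_{\lambda\mu}\rho_{\lambda\kappa}\tau_\lambda^2\beta^2$.
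\item $k_{\gen{\lambda,\mu}}^2=\tau_{\gen{\lambda,\mu}}h_\lambda h_\mu$.
\end{enumerate}

\subsubsection*{Restrictions}
Restriction along a homomorphism $g$ is a ring map that preserves Bott classes. It sends $\rho_\lambda$ to $\rho_{g^\ast\lambda}$, where $\rho_1=0$. It sends $k_H$ to $k_{g^\ast H}$, $\tau_\lambda^2h_\lambda$, or $2$, according as $g^\ast H$ has rank $2$, equals $\gen\lambda$, or is trivial.

\subsubsection*{Transfers}
The transfer along $j\colon\Ker\lambda\subset A$ is determined by the following.
\begin{enumerate}[label=T.\arabic*]
\item $j_!(x\cdot j^\ast y)=j_!(x)\cdot y$.
\item $j_!(1)=h_\lambda$ in degree $0$.
\item $j_!(\tau^2_{j^\ast\mu})=\rho_\mu\rho_{\lambda\mu}\beta$ in degree $2-\mu-\lambda\mu$.
\item $j_!(\tau^2_{j^\ast\mu})=k_{\gen{\lambda,\mu}}$ in degree $3-\lambda-\mu-\lambda\mu$.
\end{enumerate}
The generator $Q$ of the Weyl group $A/\Ker\lambda$ acts by $Qx=j^\ast j_!x-x$. Other transfers are composites of these.

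\subsubsection*{Power operations}
The operation $\Sq\colon\pi_\xi KU_A\to\pi_{\xi(1+\sigma)}KU_{A\times C_2}$ is determined, up to a sign in each degree, by the following.
\begin{enumerate}[label=S.\arabic*]
\item $\Sq(xy)\doteq\Sq(x)\Sq(y)$.
\item $\Sq(x+y)=\Sq(x)+\Sq(y)+\tr(xy)$.
\item $\Sq$ preserves Bott classes.
\item $\Sq(\rho_\lambda)=\rho_\lambda\rho_{\lambda\sigma}$.
\item $\Sq(k_{\gen{\lambda,\mu}})=\tau_{\gen{\lambda,\mu,\sigma}}\tau_\sigma^{-4}(\sigma_\lambda+\sigma_\mu+\sigma_{\lambda\mu}+\sigma_\sigma)$.
\end{enumerate}

\subsubsection*{Adams operations}
For odd $\ell$, the operation $\psi^\ell$ fixes $\rho_\lambda$ and $k_H$, and
\[
\psi^\ell\beta=\ell\beta,\qquad \psi^\ell\tau_\lambda^2=\tau_\lambda^2\Bigl(1+\tfrac{\ell-1}2d_\lambda\Bigr),\qquad \psi^\ell\tau_E=\tau_E\Bigl(1+\tfrac{\ell^2-1}8\sum_{\lambda\in E}d_\lambda\Bigr).
\]

\subsection{Low ranks}

\begin{lemma}\label{lem:rank1}
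We have $\pi_{1-\sigma}KU_{C_2}=0$ and $\pi_{-\sigma}KU_{C_2}=\Z\{\rho\}$, with $h\rho=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:les}, these are the kernel and cokernel of the transfer $\Z\to R(C_2)$, $1\mapsto h$.
\end{proof}

\begin{lemma}\label{lem:rank2}
Let $A^\vee=H=\gen{\lambda,\mu}$ and $\xi=4-\Sigma H$. Then $\pi_{\xi+1}KU_A=0$ and $\pi_\xi KU_A=\Z\{k_H\}$, with every $\sigma_\nu$ acting trivially. Up to sign, $k_H$ satisfies T.4, restricts to $2$ on the trivial group, and restricts to $\tau^2h$ on each subgroup of order two.
\end{lemma}
\begin{proof}
Let $L=\Ker\lambda$. By Lemma \ref{lem:rank1} and the K\"unneth isomorphism, $\pi_{\xi-\lambda}KU_A=0$ and $\pi_{\xi+1-\lambda}KU_A=\Z\{\beta\tau_\lambda^2\rho_\mu\rho_{\lambda\mu}\}$. So \eqref{eq:les} reads
\[
0\to\pi_{\xi+1}KU_A\to\Z\{\beta\tau_\lambda^2\rho_\mu\rho_{\lambda\mu}\}\xrightarrow{j^\ast}R(L)\{\tau^2\}\xrightarrow{j_!}\pi_\xi KU_A\to0.
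\]
The generator restricts to $\beta\rho^2\doteq d\tau^2$. Hence $\pi_{\xi+1}KU_A=0$, and $\pi_\xi KU_A$ is the trivial module $\Z\{j_!\tau^2\}$. The transfer from the trivial group is $\tr(1)\doteq j_!(h\tau^2)=2j_!\tau^2$, so $k_H$ exists and $k_H\doteq j_!\tau^2$.

As $\Sigma H$ is orientable, the double coset formula shows that $\tr(1)$ has underlying class $\pm4$. Thus $k_H$ has underlying class $\pm2$. Its restriction to a subgroup of order two is fixed by $\sigma_\sigma$, so is a multiple of $\tau^2h$, and therefore is $\pm\tau^2h$.
\end{proof}

\subsection{Basis}

Regard functionals as taking values in $\F_2$. To $\xi=\sum n_\lambda\lambda\in RO(A)$ attach the symmetric bilinear form
\[
B_\xi(a,b)=\sum n_\lambda\,\lambda(a)\lambda(b)\in\F_2,\qquad a,b\in A.
\]
This is additive in $\xi$. The \emph{form} of a monomial is the form of its degree.

\begin{lemma}\label{lem:bott}
A virtual representation $\xi$ is the degree of a Bott class if and only if $B_\xi=0$ and $\dim\xi$ is even.
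\end{lemma}
\begin{proof}
The Bott degrees are the subgroup generated by $2$, the $2\lambda$, and the $\Sigma E$. These have even dimension. Their forms vanish; for $\Sigma E$ this is because two linear equations on $E$ have an even number of solutions.

Conversely, fix a basis $\{e_i\}$ of $A^\vee$. A product of three or more basis elements splits into three subwords $\lambda\mu\kappa$, and is congruent modulo $\Sigma\gen{\lambda,\mu,\kappa}$ to a combination of shorter words. So modulo Bott degrees, $\xi$ is a sum of distinct elements among $1$, $e_i$, $e_ie_j$. The forms of the $e_i$ and $e_ie_j$ are linearly independent. If $B_\xi=0$ then none of them occurs, and if also $\dim\xi$ is even then $1$ does not occur.
\end{proof}

The form of $\rho_\lambda$ is pulled back from the nonzero form on $\gen\lambda^\vee$, and that of $k_H$ from the nonzero alternating form on $H^\vee$. A basic monomial $x$ is thus an orthogonal decomposition of its form $B$ into these two nondegenerate forms and a zero form. In particular $W_x=\{B(a,-):a\in A\}$. The degree of $x$ has dimension congruent to the rank of $B$ modulo $2$. By Lemma \ref{lem:bott}, basic monomials with the same form therefore have the same degree once their Bott factors are adjusted. For example, this applies to
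\begin{equation}\label{eq:three}
\rho_\kappa k_{\gen{\lambda,\mu}}\qquad\text{and}\qquad\rho_{\kappa\lambda}\rho_{\kappa\mu}\rho_{\kappa\lambda\mu},
\end{equation}
whose forms add up to that of $\Sigma\gen{\lambda,\mu,\kappa}$.

\begin{lemma}\label{lem:split}
Every symmetric bilinear form $B$ on $A$ is the form of a basic monomial. If $\lambda=B(a,-)$ is nontrivial, the monomial may be chosen to contain a factor $\rho_\lambda$, $\rho_\mu\rho_{\lambda\mu}$, or $k_{\gen{\lambda,\mu}}$.
\end{lemma}
\begin{proof}
If $B=0$, take $1$. Otherwise let $\lambda=B(a,-)$ be nontrivial. If $B(a,a)=1$, put $U=\gen a$. If not, choose $b$ with $B(a,b)=1$, and put $U=\gen{a,b}$ and $\mu=B(b,-)$. Then $B|_U$ is nondegenerate, so $A=U\oplus U^\perp$. The summand $U$ contributes $\rho_\lambda$ in the first case. In the second it contributes $k_{\gen{\lambda,\mu}}$ if $B(b,b)=0$, and $\rho_\mu\rho_{\lambda\mu}$ if $B(b,b)=1$, since then $b,ab$ is an orthonormal basis. Now apply induction to $U^\perp$.
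\end{proof}

\begin{prop}\label{prop:basis}
The groups $\pi_\xi KU_A$ are as stated. Any two $R(A)$-module generators of $\pi_\xi KU_A$ agree up to sign, and every homogeneous unit is a Bott class up to sign.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:bott} and \ref{lem:split}, one of $\xi$ and $\xi+1$ is the degree of a basic monomial $x$; say $\xi$ is. Using \eqref{eq:three} from right to left, we may arrange $n\le2$. For any basic $x$, split $A$ as a product dual to the summands of $W_x$ and a complement. Lemmas \ref{lem:rank1} and \ref{lem:rank2} and the K\"unneth isomorphism then give $\pi_{\xi+\ast}KU_A=KU_\ast\otimes R_x\{x\}$.

Two generators differ by a unit of the group ring $R_x$, which is a sign. If $\pi_\xi KU_A$ contains a unit, then it is free over $R(A)$, so $W_x$ is trivial and $x$ is a Bott class.
\end{proof}

The formulas for restrictions follow. Restrictions preserve units, hence Bott classes. The formula for $\rho_\lambda$ holds by definition, and that for $k_H$ is Lemma \ref{lem:rank2}, applied to the image of the source group in $H^\vee$.

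\subsection{Relations}

\begin{lemma}
Relations R.1--R.7 hold up to sign.
\end{lemma}
\begin{proof}
R.1 is part of Proposition \ref{prop:basis}, R.2 is Lemma \ref{lem:rank1}, and R.3 holds in $R(A)$. On the products in R.4 and R.5, $\sigma_\lambda$ acts both as $1$ and as $-1$, so they vanish in a torsion-free group.

For R.6 and R.7, let $j\colon\Ker\lambda\subset A$ and $\lambda\in H$. By T.4, $k_H$ is the transfer of a unit, and $j^\ast k_{\gen{\lambda,\mu}}$ is $h_{j^\ast\mu}$ times a unit. So Frobenius reciprocity gives $k_{\gen{\lambda,\mu}}k_H\doteq h_\mu\,j_!(u)$ for a unit $u$, and units of a given degree agree up to sign. For $H=\gen{\lambda,\kappa}$ the product has the degree of $t\,k_{\gen{\lambda,\mu\kappa}}$, so $j_!(u)\doteq t\,k_{\gen{\lambda,\mu\kappa}}$ by T.4. For $H=\gen{\lambda,\mu}$ it has the degree of $\tau_H$, so $j_!(u)\doteq\tau_Hh_\lambda$.
\end{proof}

The second form of R.6 follows from the first by writing $h_\mu=2-\rho_\mu^2\tau_\mu^{-2}\beta$ and applying \eqref{eq:three} to $\rho_\mu k_{\gen{\lambda,\mu\kappa}}$.

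\begin{prop}\label{prop:complete}
Let $P$ be the commutative ring presented by R.1--R.7. If these relations hold exactly in $\pi_\star KU_A$, and that ring is commutative, then $P\to\pi_\star KU_A$ is an isomorphism.
\end{prop}
\begin{proof}
In $P$, Bott classes are units by R.1, and the $\sigma_\lambda$ define an $R(A)$-algebra structure by R.2 and R.3. For basic $x$, the module $R(A)x$ is a quotient of $R_x$ by R.2 and R.5. By R.1 and Proposition \ref{prop:basis}, it suffices to show that every monomial is an $R(A)$-combination of basic ones. We induct on weight, where $\rho_\lambda$ has weight $1$ and $k_H$ has weight $2$, and we suppress Bott classes.

A nonbasic monomial has a nonbasic factor $xy$ with $x$ basic and $y$ a single generator. So $y$ is $\rho_\lambda$ or $k_{\gen{\lambda,\kappa}}$ for some nontrivial $\lambda\in W_x$. By R.1 and Lemma \ref{lem:split}, we may suppose that $x$ has a factor $z$ equal to $\rho_\lambda$, $\rho_\mu\rho_{\lambda\mu}$, or $k_{\gen{\lambda,\mu}}$. This leaves the weight of $x$, which is the rank of $W_x$, unchanged. Now $yz$ vanishes by R.4 or R.5 except in three cases. The product $\rho_\lambda^2$ is $d_\lambda$. A product of two $k$'s is reduced by R.6 or R.7. Finally, if $\mu\notin\gen{\lambda,\kappa}$, then \eqref{eq:three} gives
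\[
k_{\gen{\lambda,\kappa}}\rho_\mu\rho_{\lambda\mu}=d_{\lambda\mu}\,\rho_{\kappa\mu}\rho_{\lambda\kappa\mu}.
\]
In each case the weight drops.
\end{proof}

\subsection{Transfers}

Fix $j\colon L=\Ker\lambda\subset A$. Formulas T.1 and T.2 and the Weyl action are general facts about transfers, and T.4 is in Lemma \ref{lem:rank2}. For T.3 we may take $A$ of rank two. The target $\Z\{\rho_\mu\rho_{\lambda\mu}\beta\}$ is killed by $\rho_\lambda$, so $j_!$ is onto by \eqref{eq:les}, and carries a generator to a generator.

For $\zeta\in RO(A)$ with $j^\ast\zeta=0$, write $T_\zeta\in\pi_\zeta K_A$ for the transfer of $1$. Formulas T.1--T.4 and Lemma \ref{lem:rank1} give the following values in $KU$, up to sign.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
\zeta&0&2-2\lambda&1-\lambda-\mu+\lambda\mu&\lambda\mu-\mu&1-\lambda&\lambda-1\\\hline
T_\zeta&h_\lambda&\tau_\lambda^2h_\lambda&\tau_{\lambda\mu}^{-2}k_{\gen{\lambda,\mu}}&\rho_\mu\rho_{\lambda\mu}\tau_{\lambda\mu}^{-2}\beta&0&0
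\end{array}
\end{equation}
The next proposition shows that these determine $j_!$.

\begin{prop}\label{prop:transfer}
Let $K$ be $KU$ or $KO$, and let $i\colon A\to L$ be a retraction. For each $\xi$ there are a unit $t\in\pi_\star K_A$ and a degree $\zeta$ listed in \eqref{eq:table} such that $j_!(y)\doteq t\,T_\zeta\, i^\ast(y)$ for all $y\in\pi_{j^\ast\xi}K_L$.
\end{prop}
\begin{proof}
As $y\doteq j^\ast i^\ast y$, Frobenius reciprocity gives $j_!(y)\doteq T_\gamma\,i^\ast(y)$ with $\gamma=\xi-i^\ast j^\ast\xi$. This degree lies in the kernel of $j^\ast$, so $\gamma=(1-\lambda)\omega$ for some $\omega\in RO(A)$. As $(1-\lambda)(1+\lambda)=0$, we may suppose $\dim\omega\in\{0,-1\}$. Let $I\subset RO(A)$ be the augmentation ideal. The map $\mu\mapsto1-\mu$ is a homomorphism from $A^\vee$ onto $I/I^2$, so $\omega$ is congruent modulo $I^2$ to $1-\mu$ or $-\mu$ for some $\mu\in A^\vee$. Separating the cases $\mu=1$ and $\mu=\lambda$, we find $\gamma\equiv\zeta$ modulo $I^3$ for one of the six degrees $\zeta$.

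Every element of $I^3$ is the degree of a unit. Indeed, for independent functionals
\[
(1-\lambda)(1-\mu)(1-\kappa)=2\Sigma\gen{\lambda\mu,\lambda\kappa}-\Sigma\gen{\lambda,\mu,\kappa}
\]
is such a degree by Convention (3), and the other triple products are restrictions of this one. Let $t$ be a unit of degree $\gamma-\zeta$. Then $j^\ast t$ is a unit of degree zero, hence a sign, and $T_\gamma\doteq t\,T_\zeta$.
\end{proof}

\subsection{Operations}

\begin{prop}
Formulas S.1--S.5 hold up to sign.
\end{prop}
\begin{proof}
S.1 and S.2 are formal properties of $\Sq$. By S.1 it preserves units, which gives S.3. The square of $S^0\to S^\lambda$ is $S^0\to S^{\lambda+\lambda\sigma}$, which gives S.4.

For S.5 take $A^\vee=H$, and let $s$ generate $C_2$. Write $\Sq(k_H)=\tau_{\gen{\lambda,\mu,\sigma}}\tau_\sigma^{-4}u$ with $u\in R(A\times C_2)$. Let $V=h_\lambda h_\mu$ be the regular representation of $A$. By R.7, $u|_A=\pm V$ and $u^2\doteq\Sq(V)=V\otimes V$. The character of $V\otimes V$ is $16$ at the identity, $0$ on the rest of $A$, and $4$ on the coset $As$. By Parseval's identity, the squares of the coefficients of $u$ sum to $(16+4\cdot4)/8=4$. As $u|_A=\pm V$, this forces $u=\pm\sum_{\nu\in H}\sigma_\nu\sigma_\sigma^{e(\nu)}$ with $e(\nu)\in\{0,1\}$. As $u(s)=\pm2$, exactly three of the $e(\nu)$ are equal. Hence $u\doteq\sigma_\lambda+\sigma_\mu+\sigma_{\lambda\mu}+\sigma_\sigma$.
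\end{proof}

\begin{prop}
The Adams operations are as stated.
\end{prop}
\begin{proof}
The classes $\rho_\lambda$ and $2k_H$ come from the sphere spectrum, so are fixed. As $\ell$ is odd, $\psi^\ell$ is $R(A)$-linear. For a Bott class $t$ of degree $\xi$, write $\psi^\ell t=ut$ with $u\in R(A)[\frac1\ell]$. We claim that $u(a)=\ell^{\frac12\dim\xi^a}$; the stated formulas are instances of this. The claim is multiplicative in $t$ and may be checked on $\gen a$, so it suffices to treat $\beta$, where it is standard, and $b_{2\sigma}$. The underlying class of $b_{2\sigma}$ is $\pm\beta$, so $u(1)=\ell$. Applying $\psi^\ell$ to $\rho^2b_{2\sigma}\doteq d$ gives $ud=d$, so $u$ takes the value $1$ at the generator of $C_2$.
\end{proof}

In particular, $\psi^{-1}\tau_\lambda^2=\sigma_\lambda\tau_\lambda^2$.

\section{Real $K$-theory}\label{sec:ko}

\subsection{Summary}\label{ssec:ko}

\begin{theorem}[{\cite[Theorem 3.1.1]{Bal}}]\label{thm:ko}
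The ring $\pi_\star KO_A$ has the structure set out in the rest of this subsection.
\end{theorem}

\subsubsection*{Ring structure}
Classes other than $\alpha$ are named by their complexifications, and $\eta_\lambda\in\pi_\lambda KO_A$ is the class over $\rho_\lambda\tau_\lambda^{-2}\beta$.
\begin{enumerate}
\item The ring is generated by the following classes, where $\lambda\in H$ whenever both appear:
\[
\beta^{\pm4},\ 2\beta^2,\ \tau_\lambda^{\pm4},\ \tau_H,\ \tau_E,\ \rho_\lambda,\ \eta_\lambda,\ \tau_\lambda^2k_H,\ \beta^2k_H,\ 2k_H,\ 2\tau_\lambda^2\beta^2k_H,\ \tau_\lambda^2h_\lambda,\ \tau_\lambda^2\beta^2h_\lambda,\ \alpha.
\]
\item The kernel of $\theta$ is $(\alpha)$.
\item $2\alpha=\alpha^3=\alpha\cdot2\beta^2=\alpha\cdot2k_H=\alpha\cdot2\tau_\lambda^2\beta^2k_H=0$.
\item The products not detected by $\theta$ are determined by the following, where $H=\gen{\lambda,\mu}$:
\end{enumerate}
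\begin{gather}
\begin{aligned}
\rho_\lambda\cdot\tau_\lambda^2h_\lambda&=0,&\rho_\lambda\cdot\tau_\lambda^2\beta^2h_\lambda&=\eta_\lambda\tau_\lambda^4\alpha^2,\\
\eta_\lambda\cdot\tau_\lambda^2h_\lambda&=\rho_\lambda\alpha^2,\qquad&\eta_\lambda\cdot\tau_\lambda^2\beta^2h_\lambda&=0;
\end{aligned}\tag{X.1}\\[4pt]
\rho_\lambda\rho_\mu\eta_{\lambda\mu}=\eta_\lambda\eta_\mu\eta_{\lambda\mu}=\rho_\lambda\cdot\tau_\mu^2k_H=\eta_{\lambda\mu}\cdot\tau_{\lambda\mu}^2k_H=\eta_{\lambda\mu}\cdot\beta^2k_H=0;\tag{X.2}\\[4pt]
\begin{aligned}
\rho_{\lambda\mu}\cdot\rho_\lambda\rho_\mu&=\beta^{-2}k_H\cdot\alpha,&\rho_{\lambda\mu}\cdot\tau_{\lambda\mu}^2k_H&=\rho_\lambda\rho_\mu\tau_{\lambda\mu}^4\alpha,\\
\rho_{\lambda\mu}\cdot\eta_\lambda\eta_\mu&=\tau_\lambda^{-2}\tau_\mu^{-2}k_H\cdot\alpha,\qquad&\rho_{\lambda\mu}\cdot\beta^2k_H&=\eta_\lambda\eta_\mu\tau_H\alpha;
\end{aligned}\tag{X.3}\\[4pt]
\eta_\lambda\cdot\tau_{\lambda\mu}^2k_H=\rho_\mu\eta_{\lambda\mu}\tau_{\lambda\mu}^4\alpha.\tag{X.4}
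\end{gather}

\subsubsection*{Basis}
A \emph{real Bott class} is a product of classes $\beta^{\pm4}$, $\tau_\lambda^{\pm4}$, $\tau_H$, $\tau_E$. A \emph{real basic monomial} $x$ is a real Bott class times a product of classes $\rho_\lambda$, $\eta_\lambda$, $\beta^2k_H$, $\tau_\lambda^2k_H$ such that $\theta x$ is basic. Write $W_x$ and $R_x$ for $W_{\theta x}$ and $R_{\theta x}$. After shifting $\xi$ by an integer, one of the following holds for a real basic monomial $x$ with at most two factors $\rho$ or $\eta$.
\begin{enumerate}[label=(\alph*)]
\item The degree of $x$ is $\xi$, and $\pi_{\xi+\ast}KO_A=KO_\ast\otimes R_x\{x\}$.
\item The degree of $y=x\cdot\tau_\delta^2h_\delta$ is $\xi$ for some $\delta\notin W_x$, and $\pi_{\xi+\ast}KO_A$ is a direct sum of copies of $KU_\ast$. These are generated by the $\sigma_\nu y$ for $\nu$ in a complement of $W_x+\gen\delta$, and $\sigma_\delta$ acts on each by complex conjugation.
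\end{enumerate}
The generator $x$, respectively $y$, is the only class of its form in its degree.

\subsubsection*{Mackey structure}
Restrictions and transfers commute with $\theta$. Restrictions are ring maps, and are otherwise determined by $g^\ast\alpha=\alpha$ and $g^\ast\eta_\lambda=\eta_{g^\ast\lambda}$, where $\eta_1=\alpha$. The transfer along $\Ker\lambda\subset A$ is $\pi_\star KO_A$-linear, and is otherwise determined by $j_!(1)=\rho_\lambda\alpha$ in degree $1-\lambda$. The Weyl action is again $Q=j^\ast j_!-1$.

\subsubsection*{Operations}
The square commutes with $\theta$, satisfies S.1 and S.2, and is otherwise determined by $\Sq(\alpha)=\eta_\sigma\alpha$. For odd $\ell$, the operation $\psi^\ell$ commutes with $\theta$, and is otherwise determined by $\psi^\ell\alpha=\alpha$.

\subsection{Descent}

\begin{lemma}\label{lem:lifts}
The classes named in (1) lift to $\pi_\star KO_A$, and $\eta_\lambda$ may be chosen with underlying class $\alpha$.
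\end{lemma}
\begin{proof}
As signs are real, it suffices to lift each class up to sign. Each real Bott degree contains a unit of $\pi_\star KO_A$ by Convention (3), and this lifts the Bott class by Proposition \ref{prop:basis}. The classes $\rho_\lambda$ and $2\beta^2$ are real. We have $\theta r(\tau_\lambda^2)=\tau_\lambda^2h_\lambda$ and $\theta r(\tau_\lambda^2\beta^2)=\tau_\lambda^2\beta^2h_\lambda$. The class $\tau_{\lambda\mu}^{-2}k_{\gen{\lambda,\mu}}$ is a transfer of $1$ by \eqref{eq:table}, so lifts, and hence so does each $\tau_\lambda^2k_H$.

Over the point $v$ of the representation $\sigma$, consider the linear map $\mathbb R\to\sigma$, $1\mapsto v$. This defines a difference class $\eta\in\pi_\sigma KO_{C_2}$. Its underlying class is that of the M\"obius band, namely $\alpha$. Restricting to the origin gives $\rho\eta\doteq d$. As $\pi_\sigma KU_{C_2}=\Z\{\rho\tau^{-2}\beta\}$, it follows that $\theta\eta=\pm\rho\tau^{-2}\beta$. Inflate $\eta$ along $\lambda$.

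The group $H^\vee\cong Q_8/\{\pm1\}$ acts on $\mathbb H$ by conjugation, and this representation is $\Sigma H$. Over $v\in\mathbb H$ consider left multiplication by $v$ on $\mathbb H$. This defines a class in $\pi_{\Sigma H}KO_{H^\vee}$ whose underlying class generates $\pi_4KO$ \cite{ABS}, and so complexifies to $\pm2\beta^2$. By Lemma \ref{lem:rank2} it therefore lifts $\pm\tau_H^{-1}\beta^2k_H$. Hence $\beta^2k_H$ lifts.

The remaining classes $2k_H$ and $2\tau_\lambda^2\beta^2k_H$ are multiples of $2\beta^2$ by classes already lifted.
\end{proof}

\begin{prop}\label{prop:kobasis}
The groups $\pi_\xi KO_A$ are as stated, and (1)--(3) hold. On each group, $\theta$ is either injective or zero.
\end{prop}
\begin{proof}
Let $w$ be a basic monomial generating $\pi_{\xi+\ast}KU_A$, with Bott factor $t$ and $W=W_w$. Put $\tau_1^2=1$. Modulo real Bott classes $\nu\mapsto\tau_\nu^2$ is a homomorphism, since $\tau_\lambda^2\tau_\mu^2\doteq\tau_{\gen{\lambda,\mu}}\tau_{\lambda\mu}^{-4}\tau_{\lambda\mu}^2$. So modulo these and powers of $\beta$, we have $t\doteq\tau_\epsilon^2$ for some $\epsilon\in A^\vee$.

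Choose any $\delta\in\epsilon W$. Factor $\delta\epsilon$ along the direct sum decomposition of $W$, and absorb each $\tau_\nu^2$ into the corresponding factor of $w$. Up to powers of $\beta$ and real Bott classes, each $\rho_\lambda$ becomes $\rho_\lambda$ or $\eta_\lambda$, and each $k_H$ becomes $\beta^2k_H$ or $\tau_\lambda^2k_H$. After shifting $\xi$ by an integer, we thus have
\[
w\doteq\tau_\delta^2\,\theta(x)
\]
for a real basic monomial $x$, in degree $\xi$.

Suppose $\epsilon\in W$, and take $\delta=1$. The classes $\sigma_\nu x$, for $\nu$ in a complement of $W$, define a map from a free $KO$-module to $F(S^\xi,KO_A)^A$. By Wood's theorem and Proposition \ref{prop:basis}, it is an equivalence modulo $\alpha$. As $\alpha^3=0$, it is an equivalence. This is case (a).

Suppose $\epsilon\notin W$. Then $\psi^{-1}w=\sigma_\delta w$, so $\theta r$ acts on $R_x\{\beta^iw\}$ as $1+(-1)^i\sigma_\delta$. As $R_x$ is free over the group ring of $\gen\delta$, the kernel of $1\pm\sigma_\delta$ is the image of $1\mp\sigma_\delta$. So the differential $\theta r\beta^{-1}$ of the exact couple \eqref{eq:wood} has no homology. The derived couple then says that $\alpha$ acts bijectively on $\alpha\cdot\pi_{\xi+\ast}KO_A$, and this group vanishes because $\alpha$ is nilpotent. Hence $\theta$ is injective and $r$ is surjective in these degrees, and
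\[
\pi_{\xi+2i}KO_A\cong(1+(-1)^i\sigma_\delta)R_x,\qquad\pi_{\xi+2i+1}KO_A=0.
\]
This is case (b), with the copies of $KU_\ast$ given by $z\mapsto r(z\sigma_\nu w)$ and with $y=r(w)$. The even groups are generated by the classes $x\cdot r(\beta^i\tau_\delta^2)$. For $i=-1,0,1,2$, applying $\theta$ identifies $r(\beta^i\tau_\delta^2)$ up to sign with
\begin{equation}\label{eq:r}
\rho_\delta^2,\qquad\tau_\delta^2h_\delta,\qquad\eta_\delta^2\tau_\delta^4,\qquad\tau_\delta^2\beta^2h_\delta.
\end{equation}

In both cases $\theta$ is injective or zero on each group, and the generator is unique by R.1. As $\sigma_\lambda=1-\rho_\lambda\eta_\lambda$ for a suitable sign of $\eta_\lambda$, we obtain (1). Statement (2) is \eqref{eq:wood}. Statement (3) holds because $2\alpha=\alpha^3=\alpha\cdot2\beta^2=0$ in $KO_\ast$.
\end{proof}

We will use the following special case: for $A=C_2$, the degrees $\ast\pm2\sigma$ fall under (b), so $\alpha$ acts as zero on them.

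\subsection{Extensions}

\begin{lemma}
Relations X.1--X.4 hold up to sign.
\end{lemma}
\begin{proof}
By inflation we may suppose $A^\vee=\gen{\lambda,\mu}$, or $A^\vee=\gen\lambda$ for X.1.

X.1. By linearity of $r$,
\[
\rho_\lambda\,r(\beta^i\tau_\lambda^2)\doteq r(\beta^{i-1})\,\eta_\lambda\tau_\lambda^4,\qquad\eta_\lambda\,r(\beta^i\tau_\lambda^2)\doteq r(\beta^{i+1})\,\rho_\lambda.
\]
Take $i=0,2$, and recall that $r(\beta)=\alpha^2$ and $r(\beta^{-1})=r(\beta^3)=0$.

X.2. These five products lie one degree below the real basic monomials
\[
\tau_{\lambda\mu}^{-2}k_H,\qquad\tau_H^{-1}\beta^2k_H,\qquad\tau_H\rho_\mu\eta_{\lambda\mu},\qquad\tau_H\eta_\lambda\eta_\mu,\qquad\beta^4\rho_\lambda\rho_\mu,
\]
respectively. They vanish because $\pi_{-1}KO=0$.

X.3. Each relation has the form $\rho_{\lambda\mu}\,y=z$. By Proposition \ref{prop:kobasis}, $y$ generates its group and $z$ is the nonzero element of a group of order two. On $\Ker(\lambda\mu)$, the class $z$ restricts to a multiple of $\alpha$ in a degree $\ast\pm2\sigma$, hence to zero. By \eqref{eq:les} it is divisible by $\rho_{\lambda\mu}$, so $z=\rho_{\lambda\mu}\,y$.

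X.4. As $\eta_\lambda$ restricts to $\alpha$ on $\Ker\lambda$, Frobenius reciprocity gives $\eta_\lambda T_\zeta\doteq\alpha\,T_{\zeta+\lambda-1}$. Take $\zeta=1-\lambda-\mu+\lambda\mu$. Both transfers have nonzero complexification, so are given by \eqref{eq:table}. We get $\eta_\lambda\cdot\tau_{\lambda\mu}^{-2}k_H\doteq\alpha\rho_\mu\eta_{\lambda\mu}$, and multiply by $\tau_{\lambda\mu}^4$.
\end{proof}

\begin{prop}
Together with $\theta$ and the basis, X.1--X.4 determine all products.
\end{prop}
\begin{proof}
Products with nonzero complexification, and products with $\alpha$, are determined by Proposition \ref{prop:kobasis}. So consider $ey$ with $\theta(ey)=0$, where $y\neq\alpha$ is a generator and $e$ is one of the monomials $x$, $2\beta^2x$, or $x\cdot r(\beta^i\tau_\delta^2)$ that generate the torsion-free groups.

The subgroup $W_x$, or $W_x+\gen\delta$ in the last case, acts on $e$ through a character. Likewise the subgroup $\gen\lambda$ or $H$ indexing $y$ acts on $y$ through a character; for a real Bott class or $2\beta^2$ we take the trivial subgroup. These characters disagree at some common $\lambda$. Otherwise they would extend to an element $a\in A$, and on $\gen a$ the class $\theta(ey)$ would restrict to a unit times $2^p\rho^q\ne0$.

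If $\lambda\in W_x$, rewrite $x$ using Lemma \ref{lem:split} and the proof of Proposition \ref{prop:kobasis}. If not, that proof lets us take $\delta=\lambda$, and we use \eqref{eq:r}. Either way, $ey$ now contains $\rho_\lambda$ or $\eta_\lambda$ multiplied by one of the following: $\tau_\lambda^2h_\lambda$ or $\tau_\lambda^2\beta^2h_\lambda$; a generator involving $k_{\gen{\lambda,\mu}}$; or one of $\rho_\mu,\eta_\mu$ times one of $\rho_{\lambda\mu},\eta_{\lambda\mu}$. Up to relabeling, it therefore contains a left side of X.1--X.4. Every right side is divisible by $\alpha$, and $\alpha^3=0$, so repeating this step terminates.
\end{proof}

\subsection{Transfers and operations}

\begin{prop}
The Mackey structure and operations on $\pi_\star KO_A$ are as stated, up to sign.
\end{prop}
\begin{proof}
By Proposition \ref{prop:transfer}, the transfers are determined by six classes $T_\zeta$. The first four in \eqref{eq:table} have nonzero complexification, so are determined by it. The last lies in $\pi_{\lambda-1}KO_A=0$. For $T_{1-\lambda}$ we may take $A=C_2$. Then $\pi_{1-\sigma}KO_{C_2}=\F_2\{\rho\alpha\}$ is killed by $\rho$, so the transfer is onto and $T_{1-\sigma}=\rho\alpha$.

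The restrictions of $\alpha$ and $\rho_\lambda$ are clear, and those of $\eta_\lambda$ are given by Lemma \ref{lem:lifts}. The other generators have nonzero underlying class in $KU_\ast$, so all their restrictions are determined by $\theta$.

If $y\ne\alpha$ is a generator, then $\theta\Sq(y)$ restricts to $\theta(y)^2\ne0$, so $\Sq(y)$ is determined by $\theta$. So is $\psi^\ell y$. The class $\Sq(\alpha)$ lies in $\pi_{1+\sigma}KO_{C_2}=\F_2\{\eta\alpha\}$ and restricts to $\alpha^2\neq0$, so equals $\eta\alpha$. Finally, $\psi^\ell$ fixes $\alpha$, which comes from the sphere spectrum.
\end{proof}

\section{Signs}\label{sec:signs}

\subsection{Normalization}

We have seen that each nonzero $\pi_\xi K_A$ is a cyclic $R(A)$-module, generated by a monomial. It has the form $\Z[G]$ or $\F_2[G]$ for a subgroup $G\subset A^\vee$, with a complement of $G$ acting by scalars $\pm1$. Choose a generator $x_\xi$ of each, taking $1$, $\beta$, $b_{2\lambda}$, $b_{\Sigma E}$, $\rho_\lambda$, $k_H$, and $\alpha$ in their degrees. Call a class \emph{positive} if it is $x_\xi$ times a nonnegative integer and a product of factors $1\pm\sigma_\nu$.

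\begin{lemma}\label{lem:positive}
Positive classes that agree up to sign are equal. Every monomial in the generators agrees up to sign with a positive class, as does every restriction, transfer, or complexification of one.
\end{lemma}
\begin{proof}
In $\Z[G]$, positive classes take nonnegative values on all characters. In $\F_2[G]$, a nonzero positive class is the sum of the elements of a subgroup, and a coset that is a subgroup is the trivial coset. This proves the first claim.

Call a class \emph{pure} if it is a unit times a class inflated from a quotient $A'$ of $A$, on which every functional of $A'$ acts by $\pm1$. The generators are pure. Purity is preserved by products, restrictions, and $\theta$, and hence by transfers, by Proposition \ref{prop:transfer}. A common eigenvector in $\Z[G]$ or $\F_2[G]$ is an integer multiple of a product of factors $1\pm g$. Units and inflations carry module generators to module generators, by Propositions \ref{prop:basis} and \ref{prop:kobasis}. So a pure class is positive up to sign.
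\end{proof}

\begin{prop}
For suitable identifications of spheres, $\pi_\star KU_A$ and $\pi_\star KO_A$ are commutative rings, and all identities of Theorems \ref{thm:ku} and \ref{thm:ko} other than S.1 hold exactly.
\end{prop}
\begin{proof}
For $KO$, adjust $x_\xi$ by a sign so that $\theta x_\xi$ is positive. By Lemma \ref{lem:positive}, we may choose the identification for each product, restriction, and transfer so that the map takes the chosen generators to a positive class. By $R(A)$-linearity these maps and $\theta$ then preserve positivity. The named classes in $KU$ are positive, and in $KO$ we take the positive representatives.

Apart from the operations, each identity in question either relates named classes, or is multilinear and so may be checked on the $x_\xi$. This includes associativity, commutativity, and compatibility with $\theta$, restrictions, and transfers. Its two sides are positive and agree up to sign, so are equal. The same goes for $j^\ast j_!=1+Q$, because $Q$ acts through an automorphism of a sphere, hence by a sign. Proposition \ref{prop:complete} now gives the presentation of $\pi_\star KU_A$. The formulas for $\psi^\ell$ do not depend on signs.

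Let $j\colon A\subset A\times C_2$. For $\Sq$ on $KU$, choose identifications so that $j^\ast\Sq(x_\xi)$ is positive and S.3--S.5 hold. These demands are compatible, as the right sides of S.3--S.5 restrict to positive classes. A priori S.2 holds with a sign $\epsilon$ in front of the transfer. For $x=y=x_\xi$ it restricts to $2j^\ast\Sq(x_\xi)=j^\ast(\epsilon)\,j^\ast j_!(x_\xi^2)$. By Lemma \ref{lem:positive}, $j^\ast\epsilon$ fixes $x_\xi^2$, so $\epsilon$ may be dropped. For $KO$ use the same identifications. Then S.2 is detected by $\theta$, except on multiples of $\alpha$, where the transfer term is a multiple of $j_!(1)\in\pi_{\sigma-1}KO_{C_2}=0$.
\end{proof}

This completes the proofs of Theorems \ref{thm:ku} and \ref{thm:ko}.

\subsection{Sharpness}

The following remarks are not used above. They show that Convention (6) cannot be strengthened in either of the two obvious ways.

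\begin{rmk}\label{rmk:sq}
In rank at least three, S.1 cannot be exact if R.1, R.6, S.3, and S.5 are. Put $u_{\gen{\lambda,\mu}}=\sigma_\lambda+\sigma_\mu+\sigma_{\lambda\mu}+\sigma_\sigma$. Applying an exactly multiplicative $\Sq$ to R.6 would give $u_{\gen{\lambda,\mu}}u_{\gen{\lambda,\kappa}}=\Sq(h_\mu)\,u_{\gen{\lambda,\mu\kappa}}$. Evaluate at $as\in A\times C_2$, with $a\notin\Ker\lambda$ and $s$ the generator of $C_2$. Each $u_H$ takes the value $-2$ and $\Sq(h_\mu)$ takes the value $2$, so $4=-4$.
\end{rmk}

\begin{rmk}
Our identifications induce an associative product on homotopy groups, but need not be associative as maps of spheres. In rank at least seven, no associative choice makes $\pi_\star KU_A$ commutative.

For such a choice, classes of degrees $\xi$ and $\zeta$ commute up to a sign $\epsilon(\xi,\zeta)$, which is symmetric and bimultiplicative, with $\epsilon(\lambda,\lambda)=s_\lambda:=-\sigma_\lambda$ \cite{Dug}. Suppose the ring is commutative. As $\epsilon(\lambda,\mu)$ fixes $\rho_\lambda\rho_\mu$, we may write $\epsilon(\lambda,\mu)=s_\lambda^{\phi(\lambda,\mu)}s_\mu^{\phi(\mu,\lambda)}$. Let $F$ be a nontrivial coset of a rank three subgroup, so that $\Sigma F$ is a Bott degree. Since its Bott class commutes with $\rho_\mu$, the sign $c(F,\mu)=\prod_{\lambda\in F\setminus\{\mu\}}s_\lambda^{\phi(\lambda,\mu)}$ lies in $\{1,s_\mu\}$. It is a product of $s_\lambda$ with $\lambda\in F$, so it is $1$ unless $\mu\in F$. If $F\cap F'=\{\nu\}$, it follows that
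\[
\epsilon(\Sigma F,\Sigma F')=s_\nu\,c(F,\nu)\,c(F',\nu).
\]
In rank seven there are three such cosets meeting pairwise in $\{\nu\}$. Two of them have the same value $c(F,\nu)$, and their Bott classes do not commute.
\end{rmk}

\end{document}
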